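\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ev}{{\bf e}}
\newcommand{\Pee}{\langle{\cal P}_{ee}\rangle}
\begin{document}

\title{Convergent Magnus Expansion and Exact Crossing Probabilities
for Three Neutrinos in Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Magnus series for three-neutrino oscillations, written in
the basis of matter eigenstates, converges along the whole trajectory for
every monotonic density profile. This holds at every energy, with no mass
hierarchy and no small mixing angle. The proof rests on an exact sum rule for
the non-adiabatic couplings, and it gives an explicit geometric bound on the
truncation error of the survival probability. For a Fermi profile all nine
crossing probabilities are found exactly in elementary functions. For the
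exponential solar profile with a finite production density we obtain an
elementary survival probability whose error is bounded uniformly in the energy.
\end{abstract}
\maketitle

\section{Introduction}

Three neutrinos crossing a medium of varying density are usually described by
splitting the problem into two separate two-level resonances \cite{split}.
For two flavors the crossing probability is known in elementary form for the
exponential \cite{exp2} and the hyperbolic tangent \cite{notzold} profiles.
For more flavors the exponential profile was solved by Torrente Lujan
\cite{torrente} and by Osland and Wu \cite{osland}, in terms of generalized
hypergeometric functions that are hard to evaluate at solar densities. D'Olivo
and Oteo introduced the Magnus expansion in this subject \cite{dolivo}.
Cabral-Rosetti, Aguilar-Arevalo and D'Olivo \cite{source} used its first term
to obtain a three-flavor survival probability for both adiabatic and
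non-adiabatic propagation. They assumed a mass hierarchy and an exponential
profile, and gave no error estimate. Ioannisian and Smirnov \cite{ioannisian}
went to second order, mainly for two flavors, and tested the accuracy
numerically. Current Magnus integrators \cite{casas_nu,bustamante} work on
short slabs. Over a whole solar trajectory their convergence condition
$\int\|H\|dx<\pi$ fails by about five orders of magnitude. In the adiabatic
basis, convergence over the whole trajectory is known for two levels: see
\cite{blanes} for an example, and Wei and Gro{\ss}mann \cite{wei} for any
monotonic driving. There a single mixing angle controls the evolution, whereas
three levels have three couplings that do not commute. We know of no
corresponding result for three flavors.

In this paper we prove that the three-flavor series converges for every
monotonic profile, and we bound the error of the survival probability at each
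order, Eq.~(\ref{main}). The new ingredient is the sum rule (\ref{sumrule}).
We then find the crossing probabilities to all orders for a Fermi profile,
Eq.~(\ref{fermi}). Finally, for the profile used in \cite{source}, we replace
the first-order formulas of that paper by a single elementary expression with
a proved error, Eqs.~(\ref{expbound}) and (\ref{uniform}).

Let $A(x)$ be an integrable anti-Hermitian matrix, and let $S$ solve
\be
\partial_x S(x,x_0)=A(x)\,S(x,x_0),\qquad S(x_0,x_0)=1 .
\label{evol}
\ee
Write $S_\epsilon$ for the solution with $A$ replaced by $\epsilon A$. The
Magnus terms \cite{magnus} are the Taylor coefficients in
$\ln S_\epsilon=\sum_{n\ge1}\epsilon^n\Omega_n$. They are anti-Hermitian, and
they begin with
\be
\Omega_1=\int_{x_0}^{x}dx_1\,A(x_1),\qquad
\Omega_2=\frac12\int_{x_0}^{x}dx_1\int_{x_0}^{x_1}dx_2\,[A(x_1),A(x_2)] .
\ee
Moan and Niesen, and Casas \cite{moan}, showed that the series converges at
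$\epsilon=1$ when
\be
L\equiv\int\|A(x)\|\,dx<\pi ,
\label{crit}
\ee
where $\|\cdot\|$ is the spectral norm. Our first task is to show that three
neutrinos always satisfy this condition.

\section{Survival Probability to All Orders}

After a rephasing of the mass eigenstates, the amplitudes obey
$i\dot\psi=H(V(x))\psi$ with
\be
H(V)=M+V\,\ev\ev^T,\qquad M={\rm diag}(\mu_1,\mu_2,\mu_3),\qquad
\ev=(U_1,U_2,U_3)^T .
\ee
Here $\mu_i=m_i^2/2E$, $U_i=|U_{ei}|$, and $V=\pm\sqrt2G_FN_e$, with the lower
sign for antineutrinos. A dot means $d/dx$ and a prime means $d/dV$. We assume
only that the masses are distinct and that no $U_i$ vanishes. For either mass
ordering we label the states so that $\mu_1<\mu_2<\mu_3$. The profile is
continuous and piecewise smooth, and it tends to zero as $x\to\infty$.

No eigenvector of $H(V)$ is orthogonal to $\ev$, since it would then be an
eigenvector of $M$. Hence for real $V$ the eigenvalues
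$\lambda_1<\lambda_2<\lambda_3$ are simple, and the real unit eigenvectors
${\bf v}_j$ can be chosen with $u_j\equiv\ev\cdot{\bf v}_j>0$. With
$\lambda_{jk}=\lambda_j-\lambda_k$, perturbation theory gives the known
equations \cite{chiu}
\be
\lambda_j'=u_j^2,\qquad {\bf v}_j'=\sum_kK_{jk}{\bf v}_k,\qquad u'=Ku,\qquad
K_{jk}=\frac{u_ju_k}{\lambda_{jk}}\ \ (j\ne k),\quad K_{jj}=0 .
\label{flow}
\ee
Put $\psi=\sum_jc_je^{-i\phi_j}{\bf v}_j$, with $\phi_j=\int_0^x\lambda_j\,dx$.
The vector $c$ then evolves by Eq.~(\ref{evol}), where
\be
A_{jk}=\dot V\,K_{jk}\,e^{i(\phi_j-\phi_k)},\qquad
\|A\|=|\dot V|\,\omega(V),\qquad
\omega^2=K_{12}^2+K_{13}^2+K_{23}^2 .
\label{A}
\ee
For a $\nu_e$ born at $x=0$, where $V=V_0$, the survival probability averaged
over the distance to the detector is
\be
\Pee=c^\dagger Wc,\qquad c=S(\infty,0)\,u(V_0),\qquad W={\rm diag}(U_i^2) .
\label{P}
\ee
Since $\|W-\frac12\|\le\frac12$, any two unit vectors satisfy
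\be
|c^\dagger Wc-\tilde c^\dagger W\tilde c|\le\|c-\tilde c\| .
\label{lip}
\ee

To describe high densities, take $\ev$ as the first basis vector and
diagonalize the remaining block:
\be
H(V)=\begin{pmatrix}\eta+V&\alpha_1&\alpha_2\\ \alpha_1&\sigma_1&0\\
\alpha_2&0&\sigma_2\end{pmatrix}.
\label{arrow}
\ee
The numbers $\sigma_1<\sigma_2$ are the roots of
$\sum_iU_i^2/(\mu_i-\sigma)=0$. Our assumptions are equivalent to
$\sigma_1\ne\sigma_2$ and $\alpha_1\alpha_2\ne0$. Analytic perturbation theory
for the symmetric matrix $H/V$ shows that $\lambda_j$ and $u_j$ are convergent
Laurent series in $1/V$ for large $V$. As $V\to+\infty$,
\be
\lambda_{1,2}\to\sigma_{1,2},\qquad \lambda_3=V+O(1),\qquad
u_{1,2}=O(V^{-1}),\qquad \omega=O(V^{-2}) .
\label{large}
\ee
In the same way $u\to(1,0,0)$ as $V\to-\infty$. We now proceed in five steps.

\begin{description}

\item{(1)} {\bf Sum Rule for the Non-Adiabatic Couplings}

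The discriminant $D=(\lambda_{12}\lambda_{23}\lambda_{31})^2$ is a polynomial
in $V$ without real zeros. By Eq.~(\ref{large}) it is a quartic, so that
\be
D(V)=(\sigma_2-\sigma_1)^2\prod_{a=l,h}\big[(V-V_a)^2+B_a^2\big],\qquad B_a>0 .
\ee
Parke \cite{parke} gave this factorization explicitly, in connection with the
Jarlskog invariant. We use it to define two angles in $(0,\pi/2)$,
\be
\cos2\vartheta_a=\frac{V_a-V}{\sqrt{(V-V_a)^2+B_a^2}},\qquad
\vartheta_a'=\frac12\,\frac{B_a}{(V-V_a)^2+B_a^2} .
\label{angles}
\ee
They have the form of the low and high density mixing angles of \cite{source},
but no approximation enters their definition. Each increases by $\pi/2$ as $V$
runs over the real line.

Suppose first that the four zeros $V_a\pm iB_a$ of $D$ are distinct. The
function $\omega^2=\sum_{j<k}\lambda_j'\lambda_k'/\lambda_{jk}^2$ is symmetric
in the eigenvalues. It is therefore rational in $V$, with poles only at the
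zeros of $D$. A triple eigenvalue would give a multiple zero of $D$, so
exactly two eigenvalues meet at each zero $z$. They behave as
$\lambda_*\pm\beta(V-z)^{1/2}+O(V-z)$ with $\beta\ne0$, and the third is
holomorphic. The leading singularity of $\omega^2$ is thus
\be
-\frac{\beta^2}{4(V-z)}\cdot\frac{1}{4\beta^2(V-z)}=-\frac1{16(V-z)^2} .
\ee
By Eq.~(\ref{angles}), $(\vartheta_l'+\vartheta_h')^2$ has the same leading
singularity. Both functions are $O(V^{-4})$ at infinity. Their difference
multiplied by $D$ is then a bounded polynomial, that is, a real constant $F_0$:
\be
F\equiv D\omega^2=F_0+D\,(\vartheta_l'+\vartheta_h')^2
=F_1+D\,(\vartheta_l'-\vartheta_h')^2 ,
\label{F}
\ee
where $F_1=F_0+(\sigma_2-\sigma_1)^2B_lB_h>F_0$.

To find the sign of $F_0$, define
\be
t_1=u_1^2\lambda_{23}^2,\qquad t_2=u_2^2\lambda_{31}^2,\qquad
t_3=u_3^2\lambda_{12}^2,\qquad \Pi=\lambda_{12}\lambda_{23}\lambda_{31},
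\ee
so that $F=t_1t_2+t_2t_3+t_3t_1$. From Eq.~(\ref{flow}),
\be
\frac{t_1'}{t_1}=\frac{2u_2^2}{\lambda_{12}}+\frac{2u_3^2}{\lambda_{13}}
+\frac{2(u_2^2-u_3^2)}{\lambda_{23}}=\frac{2(t_3-t_2)}{\Pi},
\ee
and cyclically. Hence $I=t_1+t_2+t_3$ and $J=t_1t_2t_3$ are positive
constants; they are combinations of known matter invariants
\cite{chiu,parke}. Also
$$
F'=-\sum_jt_jt_j'=-\frac2\Pi\,(t_1-t_2)(t_2-t_3)(t_3-t_1) .
$$
The square of the product of differences is the discriminant of the cubic
$t^3-It^2+Ft-J$, giving
\be
D\,F'^2=4Q(F),\qquad Q(F)=-4F^3+I^2F^2+18IJF-4I^3J-27J^2 .
\label{ode}
\ee
This is an identity between rational functions, so it holds for complex $V$.

We can now locate the three roots of $Q$. The function
$\vartheta_l'+\vartheta_h'$ has a quadratic numerator and a pole at each zero
of $D$, so it vanishes at a complex point where $D\ne0$. There $F=F_0$ and
$F'=0$, whence $Q(F_0)=0$. The function $\vartheta_l'-\vartheta_h'$ has zero
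integral, so it vanishes at a real point, whence $Q(F_1)=0$. Since $F$ has
poles it is not constant, and $F'\ne0$ at some real point. There $F>F_1$ and
$Q(F)>0$. As $Q(+\infty)=-\infty$, there is a third root $F_2>F_1$. Finally
$4F_0F_1F_2=Q(0)<0$, so the smallest root $F_0$ is negative.

It remains to allow coincident zeros of $D$. They occur where a certain
polynomial in $\eta,\sigma_j,\alpha_j$ vanishes. This polynomial is not
identically zero, because for small $\alpha_j\ne0$ the two conjugate pairs of
zeros lie near the different points $\sigma_j-\eta$. By continuity,
Eq.~(\ref{F}) always holds with $Q(F_0)=0$ and $F_0\le0$, and $Q(0)\ne0$
excludes $F_0=0$. We arrive at the exact sum rule
\be
\boxed{\;K_{12}^2+K_{13}^2+K_{23}^2=(\vartheta_l'+\vartheta_h')^2
-\frac{|F_0|}{D(V)}\;}
\label{sumrule}
\ee
where $F_0<0$ is the smallest root of $Q$.

As a check, take $\eta=0$, $\sigma_{1,2}=\mp1$ and $\alpha_j^2=3/2$. Then
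$D=4V^4+61V^2+256$ and $(t_1,t_2,t_3)\to(\frac32,\frac32,4)$ as $V\to\infty$,
so $I=7$ and $J=9$. In this limit Eq.~(\ref{F}) gives
$F_0=\frac{57}4-\frac{125}4=-17$, and indeed $Q(-17)=0$.

\item{(2)} {\bf Total Rotation of the Matter Eigenstates}

The sum rule implies $\omega<\vartheta_l'+\vartheta_h'$, and therefore
$\int_{-\infty}^\infty\omega\,dV<\pi$. For a monotonic profile
$L=|\int_0^{V_0}\omega\,dV|$, whatever its shape, leading to
\be
L<\sum_{a=l,h}\big|\vartheta_a(V_0)-\vartheta_a(0)\big|<\pi .
\label{L}
\ee
This is true even when the two resonances overlap completely.

There is also a margin that does not depend on the energy. The unit vector $u$
moves with speed $\|Ku\|\le\omega$, from $(1,0,0)$ at $V=-\infty$ to $\ev$ at
$V=0$. Hence $\int_{-\infty}^0\omega\,dV\ge\arccos U_1$. Subtracting this from
the total, we get for neutrinos
\be
q\equiv\frac L\pi<1-\frac1\pi\arccos U_1 .
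\label{q}
\ee
For antineutrinos the same argument gives $U_3$ in place of $U_1$.

The constant $\pi$ in Eq.~(\ref{L}) cannot be lowered. In Eq.~(\ref{arrow})
take $\eta<\sigma_1$ and $\eta+V_0>\sigma_2$, and let $\alpha_j\to0$. As $V$
goes from $0$ to $V_0$, the vector $u$ passes arbitrarily close to $(1,0,0)$,
$(0,1,0)$ and $(0,0,1)$ in turn, so $L\to\pi$. The supremum of $L$ for three
flavors is thus exactly the threshold in Eq.~(\ref{crit}).

\item{(3)} {\bf Arbitrary Monotonic Profile}

Convergence now follows from Eqs.~(\ref{crit}) and (\ref{L}). To obtain
explicit constants we use the geometric argument of \cite{moan} in
quantitative form. Sharper general estimates of this kind are due to Lakos
\cite{lakos}.

Let $\epsilon$ be complex with $p=|\epsilon|L<\pi$, and let $\chi$ be a unit
vector. Put $e^\rho=\|S_\epsilon\chi\|$, and let $\varphi$ be the angle between
$\chi$ and $S_\epsilon\chi$ in ${\mathbb C}^3={\mathbb R}^6$. Along the path
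$c(x)=S_\epsilon(x,x_0)\chi$, the radial and tangential parts of
$\dot c/\|c\|$ satisfy
$$
\Big(\frac{d}{dx}\ln\|c\|\Big)^2+\Big\|\frac{d}{dx}\frac{c}{\|c\|}\Big\|^2
\le|\epsilon|^2\|A\|^2 .
$$
Integrating the square root gives $\rho^2+\varphi^2\le p^2$. For $s>0$ the law
of cosines gives
\be
\|(S_\epsilon+s)\chi\|^2\ge4se^\rho\cos^2\frac\varphi2,\qquad
\|(S_\epsilon-1)\chi\|^2=4e^\rho\Big(\cosh^2\frac\rho2-\cos^2\frac\varphi2\Big).
\label{cosines}
\ee
The first relation shows that the invertible matrix $S_\epsilon$ has no
eigenvalue in $(-\infty,0]$. Since $S_\epsilon$ is entire in $\epsilon$, its
principal logarithm is analytic for $|\epsilon|<1/q$.

Next, $\ln\cosh y\le y^2/2$, and the function $-\ln\cos\sqrt y$ has slope at
least $1/2$. Hence $\cosh(\rho/2)/\cos(\varphi/2)\le1/\cos(p/2)$.
Eq.~(\ref{cosines}) then yields
$\|(S_\epsilon-1)(S_\epsilon+s)^{-1}\|\le s^{-1/2}\tan(p/2)$, so that
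\be
\|\ln S_\epsilon\|=\Big\|\int_0^\infty(S_\epsilon-1)(S_\epsilon+s)^{-1}
\frac{ds}{1+s}\Big\|\le\pi\tan\frac p2 .
\ee
Cauchy's estimate on the circle $p=\pi n/(n+1)$ gives
\be
\|\Omega_n\|\le2(n+1)\Big(1+\frac1n\Big)^nq^n\le6(n+1)\,q^n .
\ee

Let $\Pee_k$ be the probability (\ref{P}) computed with
$\exp(\Omega_1+\dots+\Omega_k)$ in place of $S$. For anti-Hermitian exponents,
$\|e^\Omega-e^{\tilde\Omega}\|\le\|\Omega-\tilde\Omega\|$. Summing over $n>k$
and using Eq.~(\ref{lip}), we obtain our main result. \emph{For every
monotonic profile and every energy the Magnus series converges absolutely, and}
\be
\boxed{\;\big|\Pee-\Pee_k\big|\le\frac{6(k+2)\,q^{k+1}}{(1-q)^2}\;}
\label{main}
\ee
\emph{where $q<1$ is bounded by Eqs.~(\ref{L}) and (\ref{q}).}

No adiabaticity parameter appears in this bound. Density jumps are covered too,
since a jump acts as a segment on which $V$ varies while the phases $\phi_j$
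stay fixed. A profile with $m$ monotonic pieces needs at most $m$ convergent
exponentials, however many oscillation lengths it contains.

\item{(4)} {\bf Fermi Profile}

The crossing probabilities ${\cal P}_{ij}=|S_{ij}(\infty,-\infty)|^2$ can be
found to all orders for
\be
V(x)=\frac{V_0}{1+e^{x/r}},\qquad V_0\ne0,
\ee
which has a flat core and an exponential tail. In this step $\lambda_j$, $u_j$
and ${\bf v}_j$ are taken at $V_0$, and $\Lambda={\rm diag}(\lambda_j)$.

The equation $\dot\psi=-iH\psi$ has period $2\pi ir$ in complex $x$. In the
variables $e^{\mp x/r}$, the points $x=\pm\infty$ are regular singular points
whose exponents have imaginary differences. The Frobenius method therefore
gives fundamental matrices
$$
\Psi_+=\Phi_+(e^{-x/r})\,e^{-iMx}\quad({\rm Re}\,x>0),\qquad
\Psi_-=\Phi_-(e^{x/r})\,e^{-i\Lambda x}\quad({\rm Re}\,x<0).
$$
Here $\Phi_\pm$ are holomorphic in the unit disc, with $\Phi_+(0)=1$ and
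$\Phi_-(0)=({\bf v}_1,{\bf v}_2,{\bf v}_3)$. Continuation along the real axis
gives $\Psi_-=\Psi_+T$, where $T$ is unitary and $|T_{ij}|^2={\cal P}_{ij}$.
The shift $x\to x+2\pi ir$ multiplies $\Psi_+$ and $\Psi_-$ on the right by the
positive diagonal matrices $X=e^{2\pi rM}$ and $Y=e^{2\pi r\Lambda}$,
respectively.

Continue $\Psi_-$ counterclockwise around a rectangle whose horizontal sides
lie on ${\rm Im}\,x=0$ and ${\rm Im}\,x=2\pi r$ and cross the imaginary axis.
It returns as $\Psi_-Y^{-1}T^\dagger XT$. The only singularity inside is a
simple pole at $x=i\pi r$, where $-iH$ has residue $irV_0\,\ev\ev^T$. No two
eigenvalues of this residue differ by a nonzero integer. The monodromy
$Y^{-1}T^\dagger XT$ is therefore similar to $\exp(-2\pi rV_0\,\ev\ev^T)$,
which differs from the identity by a matrix of rank one. It follows that the
Hermitian matrix $TYT^\dagger-X$ has rank one. Write it as $\pm gg^\dagger$ and
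put $f=T^\dagger g$. Then
\be
TYT^\dagger=X\pm gg^\dagger,\qquad T^\dagger XT=Y\mp ff^\dagger,\qquad
(Y_j-X_i)\,T_{ij}=\pm g_i\bar f_j .
\label{rank}
\ee
Evaluating the characteristic polynomials of the first two matrices at $X_i$
and $Y_j$, respectively, we find
$$
\prod_k(X_i-Y_k)=\mp|g_i|^2\prod_{k\ne i}(X_i-X_k),\qquad
\prod_k(Y_j-X_k)=\pm|f_j|^2\prod_{k\ne j}(Y_j-Y_k).
$$
Moreover $Y_j\ne X_i$, because
$\det(\mu_i-H(V_0))=-V_0U_i^2\prod_{k\ne i}(\mu_i-\mu_k)\ne0$. The last
relation in Eq.~(\ref{rank}) now gives
\be
{\cal P}_{ij}=\prod_{k\ne j}\frac{X_i-Y_k}{Y_j-Y_k}\,
\prod_{k\ne i}\frac{Y_j-X_k}{X_i-X_k} .
\label{lagrange}
\ee
On writing $e^{2a}-e^{2b}=2e^{a+b}\sinh(a-b)$ the exponential factors cancel,
leading to
\be
\boxed{\;{\cal P}_{ij}=
\prod_{k\ne j}\frac{\sinh\pi r(\mu_i-\lambda_k)}{\sinh\pi r(\lambda_j-\lambda_k)}\,
\prod_{k\ne i}\frac{\sinh\pi r(\lambda_j-\mu_k)}{\sinh\pi r(\mu_i-\mu_k)}\;}
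\label{fermi}
\ee
For production in the flat core ($x\to-\infty$), an average over the production
point removes the interference between matter eigenstates. The survival
probability is then exactly $\sum_{ij}U_i^2\,{\cal P}_{ij}\,u_j^2$.

The derivation holds for any number of flavors, and for two it gives the result
of \cite{notzold}. For $r\to0$ one finds the sudden limit
${\cal P}_{ij}=({\bf v}_j)_i^2$. For small $V_0$ and $i\ne j$ one finds
$[\pi rV_0U_iU_j/\sinh\pi r(\mu_i-\mu_j)]^2$, which agrees with
$|(\Omega_1)_{ij}|^2$ to leading order. No step function is needed when $V_0$
lies below a resonance.

Monodromy was applied to two-level transitions by Kato, Nakamura and Lakshmanan
\cite{kato}, who proposed a multilevel extension and left its calculation open.
The rigidity produced by a rank-one monodromy is classical for the equation of
${}_nF_{n-1}$ \cite{beukers}. We have not seen Eq.~(\ref{fermi}) stated for
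more than two levels.

\item{(5)} {\bf Exponential Profile}

Let $V=V_0e^{-x/r}$ with $V_0>0$, the neutrino being born at $x=0$ as in
\cite{source}. Antineutrinos reduce to this case by complex conjugation, which
replaces $M$ by $-M$. We extend the profile to $x<0$ and write
$S_\infty=S(\infty,-\infty)$.

The shifted Fermi profiles $\bar V/[1+(\bar V/V_0-1)e^{x/r}]$ tend to $V(x)$ as
$\bar V\to\infty$. The convergence is uniform on bounded intervals, and so is
that of the derivatives. Since $\omega$ is integrable, the regions of large
$|x|$ contribute uniformly little to $\int\|A\|dx$. The evolution operators
therefore tend to $S_\infty$. In Eq.~(\ref{lagrange}) we have $Y_3\to\infty$
and $Y_j\to Z_j\equiv e^{2\pi r\sigma_j}$ for $j=1,2$, giving
\be
{\cal P}^\infty_{i3}=\frac{(X_i-Z_1)(X_i-Z_2)}{\prod_{k\ne i}(X_i-X_k)},\qquad
{\cal P}^\infty_{ij}=\frac{X_i-Z_{3-j}}{Z_j-Z_{3-j}}
\prod_{k\ne i}\frac{Z_j-X_k}{X_i-X_k}\quad(j=1,2).
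\label{expP}
\ee
The column $j=3$ corresponds to the multistate exponential model of Ostrovsky
\cite{ostrovsky}, and the matrix is implicit in the connection formulas of
\cite{osland,xu}. These results refer to an infinite initial density. We now
show that the same matrix can be used at a finite one, even if the neutrino is
born below or inside a resonance.

We integrate by parts, as in the usual proof of the adiabatic theorem. For
$j\ne k$ define
\be
\xi_{jk}=\frac{Vu_ju_k}{\lambda_{jk}^2},\qquad
G(V_*)=\sum_{j<k}\int_{V_*}^\infty\big(2|\xi_{jk}'|+\omega\,\xi_{jk}\big)\,dV .
\ee
The Laurent series in Eq.~(\ref{large}) give $\xi_{jk}=O(V^{-1})$ and
$\xi_{jk}'=O(V^{-2})$. Thus $G(0)$ is finite and $G(V)=O(V^{-1})$. Let $N$ and
$\tilde N$ be the off-diagonal matrices with entries
$(i/r)\,\xi_{jk}e^{i(\phi_j-\phi_k)}$ and
$(i/r)\,\dot\xi_{jk}e^{i(\phi_j-\phi_k)}$. Since $\dot V=-V/r$, we have
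$A=\dot N-\tilde N$. With $S=S(x,-\infty)$ it follows that
$$
S-1=NS-\int_{-\infty}^x(\tilde N+NA)\,S\,dx .
$$
Now $\|N\|\le r^{-1}\sum_{j<k}\xi_{jk}$, a similar bound holds for $\tilde N$,
and $\xi_{jk}(V)\le\int_V^\infty|\xi_{jk}'|\,dV$. Hence
\be
\|S(0,-\infty)-1\|\le\frac{G(V_0)}r,\qquad \|S_\infty-1\|\le\frac{G(0)}r .
\label{adiab}
\ee
In Eq.~(\ref{P}) we have $S(\infty,0)=S_\infty S(0,-\infty)^\dagger$. By
Eqs.~(\ref{lip}) and (\ref{adiab}), replacing this operator by $S_\infty$
changes $\Pee$ by at most $G(V_0)/r$. Separating the diagonal terms from the
interference terms, we obtain
\be
\Big|\Pee-\sum_{ij}U_i^2\,{\cal P}^\infty_{ij}\,u_j^2\Big|\le\frac{G(V_0)}r
+2\sum_iU_i^2\sum_{j<k}u_ju_k
\sqrt{{\cal P}^\infty_{ij}{\cal P}^\infty_{ik}}\ ,
\label{expbound}
\ee
with $u_j=u_j(V_0)$. The right side contains no oscillatory integral, and no
average over the production point has been taken.

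In each interference term at least one of $j,k$ differs from $i$. By
Eq.~(\ref{adiab}) the square root is then at most $G(0)/r$, which leads to
\be
\boxed{\;\Big|\Pee-\sum_{ij}U_i^2\,{\cal P}^\infty_{ij}\,u_j^2(V_0)\Big|
\le\frac{C}{rV_0}\;}\qquad
C=\sup_{V>0}V\Big[G(V)+2G(0)\sum_{j<k}u_ju_k\Big].
\label{uniform}
\ee
The constant $C$ is finite, because $G(V)$ and $u_ju_k$ are bounded and are
$O(V^{-1})$. A change of energy rescales $M\to sM$. Together with $V\to sV$,
this leaves $u$ unchanged and sends $G\to G/s$. Hence $C$ depends only on
$\theta_{12}$, $\theta_{13}$ and the ratio of the mass splittings, and
\emph{not on the energy}. One formula thus covers the five density regions
treated separately in \cite{source}, from the adiabatic to the sudden regime.
It also contains effects that two successive two-level crossings cannot
produce. That picture gives ${\cal P}^\infty_{31}=0$, whereas Eq.~(\ref{expP})
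and the interlacing $X_1<Z_1<X_2<Z_2<X_3$ give ${\cal P}^\infty_{31}>0$.

\end{description}

For $\sin^2\theta_{12}=0.31$ and $\sin^2\theta_{13}=0.022$ the largest $U_i$ is
$0.82$. Eq.~(\ref{q}) then gives $q<0.81$ for neutrinos and antineutrinos, in
both mass orderings and at all energies and densities. The solar profile of
\cite{source} has $r=R_\odot/10.54$ and $N_e\simeq99\,N_A\,{\rm cm}^{-3}$ at the
production point, so the small parameter in Eq.~(\ref{uniform}) is
$1/rV_0\simeq4\times10^{-4}$. At $E=10$~MeV, the approximate zeros of $D$ given
in \cite{parke} turn Eq.~(\ref{L}) into the estimate $q\approx0.23$. We have
not evaluated $C$ numerically, and we do not claim that it stays bounded as a
mixing angle tends to zero. Eq.~(\ref{main}) is a worst case over all monotonic
profiles, and its rate need not be optimal. All the results use the fact that
the matter potential has rank one, so they do not cover general non-standard
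interactions or sterile states.

\end{document}
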